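\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\di}[1]{\,\mathrm{d}#1}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Ie}{\mathcal{I}_\e}
\newcommand{\bh}{\bm{h}}
\newcommand{\bc}{\bm{c}}
\newcommand{\Te}{\mathcal{T}_\e}
\newcommand{\HM}{\mathcal{H}_M}
\newcommand{\oI}{\overline{I}}

\title{Homogenization with Shape-Evolving Membranes:\\
A Short Proof by a Difference Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

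\begin{document}
\maketitle

\begin{abstract}
A solute diffuses inside and outside a periodic array of small inclusions, whose membranes retain the solute and move by curvature and by the jump of the concentration.
Eden recently proved that this system has solutions on a time interval independent of the period $\e$, and identified their limit as $\e\to0$.
We give a simpler proof of both theorems.
It rests on an $L^2$ estimate for the difference of two motions, which follows from a weighted Caccioppoli inequality and needs no higher integrability of gradients.
For fixed $\e$ the estimate yields a contraction.
Applied to cells of two different sizes, it shows that the microstructures form a Cauchy sequence.
Uniqueness for the microscopic problem is a by-product.
\end{abstract}

\section{Introduction}

When the pores of a material deform in response to what diffuses through them, its effective coefficients become unknowns of the problem.
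Osmosis is a basic example.
A membrane that lets the solvent pass but retains the solute is pushed toward the side of lower concentration and is held back by surface tension; see \cite{LP12,LP14} for the resulting free-boundary problems.
Eden \cite{Eden} homogenized a periodic array of such membranes, each free to change its shape.
This paper gives a simpler proof of the two main results of that work.

\paragraph{Microscopic model and effective equations.}
Membranes $\Gamma_\e(t)$ separate inclusions $\Omega_\e^-(t)$ of size $\e$ from the rest $\Omega_\e^+(t)$ of a domain $\Omega$.
Their normal $n_\e$ points out of the inclusions, $v_\e$ is their normal velocity, and $H_\e=\dive_{\Gamma_\e(t)}n_\e$.
With $d_\e^+=d^+$ and $d_\e^-=\e^2d^-$, the concentrations satisfy
\begin{equation}\tag{$P_\e$}\label{Pe}
\begin{aligned}
 \partial_tu_\e^\pm-d_\e^\pm\Delta u_\e^\pm&=f_\e^\pm&&\text{in }\Omega_\e^\pm(t),\\
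 d_\e^\pm\nabla u_\e^\pm\cdot n_\e+u_\e^\pm v_\e&=0&&\text{on }\Gamma_\e(t),\\
 v_\e+\e^2\sigma H_\e&=\e\lambda(u_\e^--u_\e^+)&&\text{on }\Gamma_\e(t),
\end{aligned}
\end{equation}
with initial conditions and no flux through $\partial\Omega$.
In the limit, every point $x\in\Omega$ carries one inclusion $Y^-(t,x)$, described by a height function $h$, with normal $n$, velocity $V$ and curvature $H$:
\begin{equation}\tag{$P_0$}\label{P0}
\begin{aligned}
 \partial_t(\theta^+(h)u^+)-\dive_x(D(h)\nabla_xu^+)&=\theta^+(h)f^+&&\text{in }\Omega,\\
 \partial_tu^--d^-\Delta_yu^-&=f^-&&\text{in }Y^-(t,x),\\
 d^-\nabla_yu^-\cdot n+u^-V=0,\qquad V+\sigma H&=\lambda(u^--u^+)&&\text{on }\partial Y^-(t,x).
\end{aligned}
\end{equation}
Here $\theta^+$ is the porosity and $D$ the effective diffusivity.
Theorem~\ref{thm:ex} solves \eqref{Pe} up to a time independent of $\e$, and Theorem~\ref{thm:hom} justifies the limit.

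\paragraph{Previous results and relation to the literature.}
Homogenization after a transformation to a fixed domain was developed for prescribed motions in \cite{Peter,GNP}.
Spherical grains whose radii respond to the concentration are treated in \cite{GP,WP}, and in a dilute regime in \cite{EH}, where the radii are found by Banach's fixed-point theorem.
For the model above, the only earlier proof known to us is that of \cite[Theorems~2.4 and~2.6]{Eden}.

There, the nonlinear interface equation is solved by maximal regularity in $L^q(W^{s,m})$ and a contraction.
Two rounds of Schauder estimates make its solution operator compact, and a second fixed-point argument couples it to the bulk.
For the limit, a stability theorem for one cell is derived from the $L^p$ theory of conormal problems with time-irregular coefficients \cite{DZ}.
It is then used to identify the cluster points of the cell solutions.

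Several ideas below are taken from \cite{Eden}: a barrier concentrated near the membranes, H\"older estimates in the fast time $t/\e^2$, and the comparison of mass densities in $L^2$ and of heights in $H^2$.
The treatment of the outer phase by time translates and unfolding is also as in \cite{Eden} and \cite{GNP,WP}.
No result of these papers is assumed.

\paragraph{Analytical strategy and main contributions.}
The simplification has two sources.
\begin{itemize}[leftmargin=2em]
\item[$(i)$] Subtracting the bulk equations for two motions produces the term $|\nabla r|^2|\nabla q|^2$, where $r$ extends the difference of the heights and $q$ is one of the mass densities.
This term is the reason for the $L^p$ theory in \cite{Eden}.
But $q$ is bounded, and testing its equation with $q(r^2+|\nabla r|^2)$ bounds the integral of the term by exactly the norm of $r$ that the interface equation controls (Lemma~\ref{lem:cacc}).
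Such test functions are familiar from the gradient estimates in \cite{LSU}.
\item[$(ii)$] The resulting difference estimate serves for both theorems.
It makes one iteration of \emph{linear} problems contract, following the classical scheme of bounds in a strong norm and contraction in a weak one \cite{Kato}.
The contraction needs no smallness of the time, so its constants may depend on $\e$.
On a single cell, the same estimate gives the Cauchy property as $\e\to0$.
\end{itemize}
We also use that the Jacobian of the Hanzawa map involves no derivative of the height.
It is therefore Lipschitz in time, and the motions need not be regularized.
The only regularity theorems required are the interior De Giorgi--Nash estimate and the Schauder estimate in the whole space.
All quoted tools are stated in Appendix~\ref{app}.

\paragraph{Limitations and outlook.}
Like those of \cite{Eden}, the results are local in time and concern small normal graphs.
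We gain uniqueness for \eqref{Pe} and need one derivative less of the initial data.
Uniqueness for \eqref{P0} is not addressed.

\section{Notation, model, and main results}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, $T^*>0$, $I^*=(0,T^*)$, and $I=(0,T)$ with $T\le T^*$.
Let $Y=(0,1)^3$ and $Y^-\Subset Y$, and put $Y^+=Y\setminus\overline{Y^-}$ and $\Gamma=\partial Y^-$.
For $0<\e\le1$ set
\[
 \Ie=\{k\in\Z^3:\e(k+\overline Y)\subset\Omega\},\quad
 \Omega_\e^-=\bigcup_{k\in\Ie}\e(k+Y^-),\quad
 \Omega_\e^+=\Omega\setminus\overline{\Omega_\e^-},\quad
 \Gamma_\e=\partial\Omega_\e^-.
\]
The part $B_\e$ of $\Omega$ not covered by the cells $\e(k+Y)$, $k\in\Ie$, satisfies $|B_\e|\to0$.
For functions $v_k$ of $y$, let $\mathcal R_\e(v_k)_k(x,y)=v_k(y)$ if $x\in\e(k+Y)$, and let it vanish for $x\in B_\e$.
The unfolding of $v$ is $\Te v=\mathcal R_\e\bigl(v(\e(k+\cdot))\bigr)_k$.
We write $P_\e^+$ for the extension from $\Omega_\e^+$ to $\Omega$, see \ref{T:ext}, and $\nu$ for the outer normal of the domain at hand.

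\subsection{Microscopic model and assumptions}

Problem \eqref{Pe} starts from the phases $\Omega_\e^\pm$ and concentrations $u_{\e,0}^\pm$.
In the following, $u^*,U^*,F^*$ are independent of $\e$ and $k\in\Ie$.
\begin{enumerate}[label=(A\arabic*),leftmargin=3em]
\item\label{A1} $Y^\pm$ are connected domains, $\Gamma$ is of class $C^4$, and $d^\pm,\sigma,\lambda>0$.
\item\label{A2} $0\le u_{\e,0}^\pm\le u^*$ and $\|u_{\e,0}^\pm(\e(k+\cdot))\|_{W^{1,\infty}(Y^\pm)}\le U^*$.
\item\label{A3} The norms $\|f_\e^+\|_{L^\infty(I^*;W^{1,\infty}(\Omega))}$, $\|f_\e^-\|_{L^\infty(I^*\times\Omega)}$ and $\|f_\e^-(\cdot,\e(k+\cdot))\|_{L^\infty(I^*;W^{1,\infty}(Y))}$ are at most $F^*$.
\end{enumerate}
In \cite{Eden}, \ref{A2} is imposed with $W^{2,\infty}$. For the limit we also assume:
\begin{enumerate}[label=(H\arabic*),leftmargin=3em]
\item\label{H1} $P_\e^+u_{\e,0}^+\to u_0^+$ in $L^2(\Omega)$ and $\Te u_{\e,0}^-\to u_0^-$ in $L^2(\Omega\times Y^-)$.
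\item\label{H2} $f_\e^+\to f^+$ in $L^2(I^*\times\Omega)$ and $\Te f_\e^-\to f^-$ in $L^2(I^*\times\Omega\times Y)$.
\end{enumerate}

\subsection{Fixed-domain formulation and solution concept}

Let $n$ be the outer normal of $Y^-$.
In a tubular neighborhood $U\Subset Y$ of $\Gamma$ write $y=\gamma+\zeta n(\gamma)$ with $\gamma\in\Gamma$, $|\zeta|<a$, and extend $n$ constantly in $\zeta$.
Fix $\chi\in C_c^\infty(-a,a)$ with $\chi=1$ on $(-a/2,a/2)$.
For $h\colon\Gamma\to\R$ put $Eh=\chi(\zeta)h(\gamma)$ in $U$ and $Eh=0$ elsewhere.
The Hanzawa map \cite{Hanzawa} and its coefficients are
\[
 \Theta_h=\mathrm{Id}+(Eh)\,n,\quad J_h=\det D\Theta_h,\quad
 A_h=J_hD\Theta_h^{-1}D\Theta_h^{-T},\quad b_h=D\Theta_h^{-1}\partial_t\Theta_h.
\]
Fix $\eta^*>0$ such that $\Theta_h$ is a diffeomorphism of $\overline Y$ whenever $h\in C^2(\Gamma)$ and $\|h\|_{C^1(\Gamma)}\le\eta^*$.
Such $h$ are called \emph{admissible}.
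Let $\widehat n_h$ and $\widehat H[h]$ be the outer normal and the mean curvature of $\Theta_h(\Gamma)$, pulled back to $\Gamma$, and let $\omega(h)=n\cdot\widehat n_h$.
The normal velocity is $\omega(h)\partial_th$, so motion by curvature with a forcing $g$ reads
\begin{equation}\label{law}
 \omega(h)\partial_th+\sigma\widehat H[h]=\lambda g\quad\text{on }I\times\Gamma,\qquad h(0)=0.
\end{equation}

A family $\bh=(h_k)_{k\in\Ie}$ defines $\Theta_\e(t,\e(k+y))=\e(k+\Theta_{h_k(t)}(y))$, with $\Theta_\e=\mathrm{Id}$ on $B_\e$, and $\Omega_\e^\pm(t)=\Theta_\e(t,\Omega_\e^\pm)$.
The coefficients $(J_\e,A_\e,b_\e)$ of $\Theta_\e$ equal $(J_{h_k},A_{h_k},\e b_{h_k})$ in the $k$th cell.
Put
\[
 \widehat u_\e^\pm=u_\e^\pm\circ\Theta_\e,\qquad \mu_k^\pm(t,y)=\widehat u_\e^\pm(t,\e(k+y)).
\]
In each phase, write $G,u,d,f,u_0$ for $\Omega_\e^\pm,\widehat u_\e^\pm,d_\e^\pm,f_\e^\pm,u_{\e,0}^\pm$, and drop the index $\e$ from the coefficients.
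The diffusion equation with its boundary and initial conditions becomes
\begin{equation}\label{weak}
 \int_I\!\int_G\bigl(-Ju\,\partial_t\varphi+(dA\nabla u+Jbu)\cdot\nabla\varphi\bigr)
 =\int_I\!\int_GJ\,(f\circ\Theta)\,\varphi+\int_Gu_0\,\varphi(0)
\end{equation}
for all $\varphi\in C^\infty(\oI\times\overline G)$ with $\varphi(T)=0$.
The inner equation for $\e=1$, with $\Omega$ replaced by $Y$ and $\Ie$ by $\{0\}$, will be called the \emph{single-cell equation}.
It is posed on $G=Y^-$.

\begin{definition}[Weak microscopic solution]\label{def:micro}
A weak solution $(u_\e^\pm,\bh_\e)$ of \eqref{Pe} on $I$ consists of heights
$h_{\e,k}\in\mathcal X(I):=C(\oI;C^2(\Gamma))\cap C^1(\oI;C(\Gamma))$, admissible at all times, and concentrations with
\[
 \widehat u_\e^\pm\in C(\oI;L^2(\Omega_\e^\pm))\cap L^2(I;H^1(\Omega_\e^\pm))\cap L^\infty(I\times\Omega_\e^\pm),
\]
such that \eqref{weak} holds in both phases and each $h_{\e,k}$ satisfies \eqref{law} almost everywhere with $g=\mu_k^--\mu_k^+$.
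\end{definition}

\subsection{Main results}

\paragraph{A common existence interval.}
The first theorem uses no convergence of the data.

\begin{theorem}[Uniform local existence]\label{thm:ex}
Assume \ref{A1}--\ref{A3}.
There are $0<\beta<\alpha<1$, $M,B>0$ and $T\in(0,T^*)$, independent of $\e$, such that \eqref{Pe} has exactly one weak solution on $I$.
Its heights lie in $C(\oI;C^{2+\beta}(\Gamma))$, and
\begin{gather}
 \|h_{\e,k}\|_{C(\oI;C^{2+\beta}(\Gamma))}\le\frac{\eta^*}2,\qquad
 \|\partial_th_{\e,k}\|_{C(\oI\times\Gamma)}\le M,\qquad
 \|u_\e^\pm\|_{L^\infty}\le u^*+1,\label{bounds}\\
 \sup_{t\in\oI}\|\widehat u_\e^\pm(t)\|_{C^\alpha(\Gamma_\e)}\le\e^{-\alpha}B.\label{tracebound}
\end{gather}
\end{theorem}

\paragraph{Homogenization.}
Let $H^1_\#$ denote the $Y$-periodic $H^1$ functions.
For admissible $h$, let $\chi_j[h]\in H^1_\#(Y^+)$ be the Lax--Milgram solution with mean zero of
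\begin{equation}\label{corr}
 \int_{Y^+}A_h(e_j+\nabla_y\chi_j[h])\cdot\nabla_y\psi\di y=0\qquad(\psi\in H^1_\#(Y^+)),
\end{equation}
and define
\[
 \theta^+(h)=\int_{Y^+}J_h\di y,\qquad
 D(h)e_j=d^+\int_{Y^+}A_h(e_j+\nabla_y\chi_j[h])\di y.
\]

\begin{definition}[Solution of the homogenized problem]\label{def:macro}
A triple $(u^+,\widehat u^-,h)$ is a weak solution of \eqref{P0} on $I$ if:
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item $u^+\in L^2(I;H^1(\Omega))$ and $\widehat u^-\in C(\oI;L^2(\Omega\times Y^-))\cap L^2(I\times\Omega;H^1(Y^-))$ are bounded, and $h\in L^\infty(\Omega;C(\oI;C^2(\Gamma))\cap W^{1,\infty}(I;C(\Gamma)))$ is admissible for all $t$ and almost all $x$.\footnote{As usual, for the nonseparable space $W^{1,\infty}$ measurability in $x$ is understood in the weak-$*$ sense.}
\item For all $\varphi\in C^\infty(\oI\times\overline\Omega)$ with $\varphi(T)=0$,
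\[
 \int_I\!\int_\Omega\bigl(-\theta^+(h)u^+\partial_t\varphi+D(h)\nabla u^+\cdot\nabla\varphi\bigr)
 =\int_I\!\int_\Omega\theta^+(h)f^+\varphi+|Y^+|\int_\Omega u_0^+\varphi(0).
\]
\item For almost every $x$, the function $\widehat u^-(\cdot,x,\cdot)$ solves the single-cell equation with motion $h(\cdot,x)$, source $f^-(\cdot,x,\cdot)$ and initial value $u_0^-(x,\cdot)$, and $h(\cdot,x)$ satisfies \eqref{law} for almost every $t$ with $g=\widehat u^--u^+$.
\end{enumerate}
\end{definition}

\begin{theorem}[Homogenization]\label{thm:hom}
Assume \ref{A1}--\ref{A3}, \ref{H1} and \ref{H2}.
Let $(u_\e^\pm,\bh_\e)$ be weak solutions on a common interval $I$ that satisfy \eqref{bounds} with fixed $\beta\in(0,1)$ and $M$, such as those of Theorem~\ref{thm:ex}.
Every sequence $\e\downarrow0$ has a subsequence and limits $u^+,\widehat u^-,h$ such that, for all $1\le q<\infty$ and $0<\beta'<\beta$:
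\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item $P_\e^+\widehat u_\e^+\to u^+$ strongly in $L^q(I\times\Omega)$ and weakly in $L^2(I;H^1(\Omega))$, and
\[
 \Te\widehat u_\e^-\to\widehat u^-\ \text{ in }L^q(\Omega;C(\oI\times\overline{Y^-})),\qquad
 \mathcal R_\e\bh_\e\to h\ \text{ in }L^q(\Omega;C(\oI;C^{2+\beta'}(\Gamma))).
\]
\item $(u^+,\widehat u^-,h)$ is a weak solution of \eqref{P0}, with
\[
 \widehat u^-\in L^\infty\bigl(\Omega;C(\oI\times\overline{Y^-})\cap L^2(I;H^1(Y^-))\bigr),\qquad
 h\in L^\infty\bigl(\Omega;C(\oI;C^{2+\beta'}(\Gamma))\bigr).
\]
\item $|u^+|,|\widehat u^-|\le u^*+1$, and for almost every $x$ one has $\sup_t\|h(t,x)\|_{C^{2+\beta}(\Gamma)}\le\eta^*/2$ and $\|\partial_th(\cdot,x)\|_{L^\infty(I\times\Gamma)}\le M$.
\end{enumerate}
\end{theorem}

\section{Analysis of the \texorpdfstring{$\e$}{epsilon}-problem}

For $M\ge\eta^*$, let $\HM$ be the set of admissible heights $h\in C(\oI;C^2(\Gamma))$ with
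\[
 h(0)=0,\qquad \|h(t)\|_{C^2(\Gamma)}\le M,\qquad \|h(t)-h(s)\|_{C(\Gamma)}\le M|t-s|.
\]
We write $\bh\in\HM$ if every $h_k$ lies in $\HM$.
Constants $c,C>0$ may depend on the quantities in \ref{A1}--\ref{A3}, on $T^*$ and $M$, and on a bound $L$ for the concentrations when one is assumed.
They do not depend on $T$ or $k$, nor on $\e$ unless we say so.

\subsection{Geometry and cellwise rescaling}\label{ss:geom}

\begin{lemma}\label{lem:geom}
For $h,h'\in\HM$ we have $J_h\ge c$, $A_h\xi\cdot\xi\ge c|\xi|^2$, $|J_h-J_{h'}|\le C|h-h'|(\gamma)$, and
\[
 |J_h|+|A_h|+|\partial_tJ_h|+|\nabla J_h|+|\nabla A_h|+|b_h|+|\dive(J_hb_h)|\le C.
\]
\end{lemma}

\begin{proof}
Let $r=Eh$. Since $(Dn)n=0$, we have $D\Theta_h=(\mathrm{Id}+rDn)(\mathrm{Id}+n\otimes\nabla r)$ in $U$. Hence
\[
 J_h=(1+\chi'(\zeta)h(\gamma))\det(\mathrm{Id}+rDn),\qquad
 J_hb_h=\det(\mathrm{Id}+rDn)\,\partial_tr\;n.
\]
Thus $J_h$ is a $C^2$ function of $y$ and the number $h(\gamma)\in[-\eta^*,\eta^*]$.
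This function has no zero, because the constants in that interval are admissible, so $J_h\ge c$ by compactness.
The field $J_hb_h$ is parallel to $n$, so its divergence involves only derivatives in $\zeta$, which do not act on $\partial_th(\gamma)$.
The other bounds follow from $\|\Theta_h\|_{C^2}\le C$.
\end{proof}

An equation $\partial_tq=\dive\Phi+F$ in $G$ is always meant in $H^1(G)'$, so that it includes the condition $\Phi\cdot\nu=0$.
In terms of the mass density $q=Ju$, equation \eqref{weak} reads
\begin{equation}\label{dens}
 \partial_tq=\dive(K\nabla q+\bc q)+J\,f\circ\Theta,\quad q(0)=u_0,
 \qquad K=\frac{dA}J,\quad \bc=b-\frac{K\nabla J}J.
\end{equation}
Put $\kappa=\e^2$ in the outer phase and $\kappa=1$ in the inner one, so that $\kappa d_\e^\pm=\e^2d^\pm$.
In the $k$th cell, $\mu=\mu_k^\pm$ and $h=h_k$ satisfy
\begin{equation}\label{cell}
 \kappa\,\partial_t(J_h\mu)=\dive_y(d^\pm A_h\nabla_y\mu+\kappa J_hb_h\mu)+\kappa J_h\,f\bigl(t,\e(k+\Theta_h)\bigr)
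\end{equation}
in $Y^\pm$, for test functions vanishing near $\partial Y$.
In particular, $\mu_k^-$ solves the single-cell equation with the rescaled data.
Every estimate for the inner phase therefore holds for $\mu_k^-$ with a constant independent of $\e$ and $k$.

\subsection{Bulk diffusion with prescribed motion}

\begin{lemma}\label{lem:sup}
For $\bh\in\HM$, equation \eqref{weak} has in each phase a unique solution $u\in C(\oI;L^2(G))\cap L^2(I;H^1(G))$.
There is $T_0=T_0(M)>0$ such that $|u|\le u^*+1$ if $T\le T_0$.
\end{lemma}

\begin{proof}
As $J$ is Lipschitz and bounded below, the first claim is \ref{T:lions} applied to \eqref{dens}.

For $0<\ell\le a/2$ let $\psi=\frac12\max\{1-|\zeta|/\ell,0\}^3$, rescaled to each cell and extended by zero.
On $\Gamma$ we have $\nabla_y\psi=\frac3{2\ell}\nu$, in either phase.
Consider
\[
 Z=u^*+\kappa\psi+\Lambda t,\qquad t\le T_0:=1/(2\Lambda),
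\]
which takes values in $[u^*,u^*+1]$. Its flux is
\[
 \Phi=dA\nabla Z+JbZ=\e\,(d^\pm A_h\nabla_y\psi+J_hb_hZ).
\]
It vanishes near $\partial\Omega$, and $\Phi\cdot\nu\ge\e(c/\ell-C)$ on $\Gamma_\e$.
Fix $\ell$ so that this is nonnegative.
By Lemma~\ref{lem:geom}, $|\dive_x\Phi|+|Z\partial_tJ|\le C$ with $C$ independent of $\Lambda$.
So we can fix $\Lambda$ such that $\partial_t(JZ)-\dive_x\Phi\ge JF^*$.

Both functions $p=J(Z-u)$ and $p=J(Z+u)$ then satisfy $p(0)\ge0$ and
\[
 \langle\partial_tp,\varphi\rangle+\int_G(K\nabla p+\bc p)\cdot\nabla\varphi\ge0\qquad(0\le\varphi\in H^1(G)).
\]
Taking for $\varphi$ the negative part $p_-$ gives $\frac{\mathrm d}{\mathrm dt}\|p_-\|_{L^2}^2\le C_\e\|p_-\|_{L^2}^2$.
Hence $p\ge0$, that is, $|u|\le Z$.
\end{proof}

\begin{lemma}\label{lem:holder}
Let $\bh\in\HM$, and suppose that the solutions of \eqref{weak} are bounded by $L$.
Then each $\mu_k^+$ is continuous on $\oI\times\Gamma$, and there are $\alpha\in(0,1)$ and $C$ such that
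\begin{align}
 \|\nabla\widehat u_\e^+\|_{L^2(I\times\Omega_\e^+)}+\|\nabla_y\mu_k^-\|_{L^2(I\times Y^-)}&\le C,\label{energy}\\
 \sup_{t\in\oI}\|\mu_k^+(t)\|_{C^\alpha(\Gamma)}+\|\mu_k^-\|_{C^{\alpha/2,\alpha}(\oI\times\overline{Y^-})}&\le C.\label{holder}
\end{align}
\end{lemma}

\begin{proof}
Testing \eqref{dens} with $u=q/J$ and using \eqref{chain} gives
\[
 \Bigl[\frac12\int_GJu^2\Bigr]_0^T+\int_I\!\int_GdA\nabla u\cdot\nabla u
 =\int_I\!\int_G\Bigl(J(f\circ\Theta)u-\frac12u^2\partial_tJ-Ju\,b\cdot\nabla u\Bigr).
\]
Young's inequality, in the outer phase and in a single cell, yields \eqref{energy}.

For \eqref{holder} we turn \eqref{cell} into an equation without boundary.
Let $U_0=\{|\zeta|<a/2\}$, and let $O=Y^-$ or $O=Y^+\cap U_0$ according to the phase.
In the time $s=t/\kappa$, the bounded function $z=J_h\mu-\mu(0)$ solves
\begin{equation}\label{std}
 \partial_sz=\dive(K_0\nabla z+W)+F\quad\text{in }O,
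\end{equation}
with zero flux through $\Gamma$. Here $K_0=d^\pm A_h/J_h$ is uniformly elliptic, and
\[
 W=K_0(\nabla\mu(0)-\mu\nabla J_h)+\kappa J_hb_h\mu
\]
and $F$ are bounded by $C$.
Since $z(0)=0$, the equation persists for $s<0$ if we set $z,W,F=0$ and $K_0=\mathrm{Id}$ there.

Let $S(\gamma+\zeta n)=\gamma-\zeta n$.
Put $m=1$ on $O$, and on $U_0\setminus O$ define $m=|\det DS|$ and
\[
 z=z\circ S,\quad K_0=m\,DS^{-1}(K_0\circ S)DS^{-T},\quad W=m\,DS^{-1}(W\circ S),\quad F=m\,F\circ S.
\]
For $\varphi$ with compact support in $O\cup U_0$, test \eqref{std} with $\varphi+\varphi\circ S$, where the second term is taken to be zero outside $U_0$, and change variables in that term.
This gives $\partial_s(mz)=\dive(K_0\nabla z+W)+F$ in the interior of $O\cup U_0$.
The weight $m$ is Lipschitz, because $|\det DS|=1$ on $\Gamma$.
So $mz$ solves an equation of the form \eqref{std} with matrix $K_0/m$ and bounded vector field $W-zK_0\nabla m/m$.

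Apply \ref{T:nash} with $\varrho=a/4$, at any time $s_0\le T/\kappa$ and any center in $\Gamma$, or in $\overline{Y^-}$ for the inner phase.
Together with the sup bound, this bounds $z$, and hence $\mu$, in $C^{\alpha/2,\alpha}$ on $[0,T/\kappa]\times\Gamma$, respectively $[0,T]\times\overline{Y^-}$.
Returning to $t$ does not affect the spatial norm.
\end{proof}

\subsection{Dependence on the motion}

Differences of heights are measured by
\[
 N_t(\rho)=\int_0^t\bigl(\|\rho\|_{H^2(\Gamma)}^2+\|\partial_t\rho\|_{L^2(\Gamma)}^2\bigr)\di s.
\]
For families, this and all other squared norms on $\Gamma$ are summed over $k$.
If $\rho(0)=0$, then
\begin{equation}\label{H1id}
 \|\rho(t)\|_{H^1(\Gamma)}^2=2\int_0^t\!\int_\Gamma\partial_t\rho\,(\rho-\Delta_\Gamma\rho)\le CN_t(\rho).
\end{equation}
For a function $r$ on $I\times G$ we abbreviate
\[
 R_1=(r^2+|\nabla r|^2)^{1/2},\qquad R_2=R_1+|\nabla^2r|+|\partial_tr|.
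\]
The next lemma is the key step.

\begin{lemma}[Weighted Caccioppoli inequality]\label{lem:cacc}
Let $q\in L^2(I;H^1(G))$ solve $\partial_tq=\dive(K\nabla q+W)+F$ in $G$, where $K$ is uniformly elliptic and $q,K,W,F$ are bounded.
Let $r\in C(\oI;C^2(\overline G))$ be Lipschitz in time, with $r(0)=0$ and $\nabla r\cdot\nu=0$ on $\partial G$. Then
\[
 \int_0^t\!\int_GR_1^2\,|\nabla q|^2\le C\int_0^t\!\int_GR_2^2\qquad(t\in\oI),
\]
where $C$ depends only on the ellipticity and on the bounds for $q,K,W,F$.
\end{lemma}

\begin{proof}
Extend $r$ by zero to negative times.
The averages $\tau^{-1}\int_{t-\tau}^tr$ satisfy the same hypotheses and converge to $r$ in $C(\oI;C^2)\cap H^1(I;L^2)$.
So we may assume $r\in C^1(\oI;C^2(\overline G))$.
Test the equation with $q\phi$, where $\phi=R_1^2$.
By \eqref{chain} and $\phi(0)=0$,
\[
 \int_0^t\!\int_G\phi\,K\nabla q\cdot\nabla q
 \le\int_0^t\!\int_G\Bigl(\frac12q^2\partial_t\phi-qK\nabla q\cdot\nabla\phi-W\cdot(\phi\nabla q+q\nabla\phi)+Fq\phi\Bigr).
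\]
The first term contains $\nabla\partial_tr$. We remove it by an integration by parts, which has no boundary term because $\nabla r\cdot\nu=0$:
\[
 \frac12\int_Gq^2\partial_t\phi=\int_G\partial_tr\,\bigl(q^2r-q^2\Delta r-2q\nabla q\cdot\nabla r\bigr).
\]
Since $|\nabla\phi|\le CR_1R_2$, every integrand on the right is now at most $C(R_1|\nabla q|\,R_2+R_2^2)$.
Young's inequality finishes the proof.
\end{proof}

\begin{proposition}[Difference estimate]\label{prop:diff}
Fix $\e$ and a phase $G$.
For $j=1,2$ let $u_j$, with $|u_j|\le L$, solve \eqref{weak} for a motion $\bh_j\in\HM$ and data $u_{0,j},f_j$ as in \ref{A2} and \ref{A3}. Put
\[
 \rho=\bh_1-\bh_2,\qquad
 \delta=\|u_{0,1}-u_{0,2}\|_{L^2(G)}^2+\|f_1-f_2\|_{L^2(I\times\Omega)}^2.
\]
Then, for every $\vartheta>0$ and $t\in\oI$, with constants that may depend on $\e$,
\begin{align}
 \|u_1-u_2\|_{L^2(I\times G)}^2&\le C\bigl(\delta+N_T(\rho)\bigr),\label{diffG}\\
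 \int_0^t\|u_1-u_2\|_{L^2(\Gamma_\e)}^2\di s&\le\vartheta N_t(\rho)+C_\vartheta\Bigl(\delta+\int_0^tN_s(\rho)\di s\Bigr).\label{diffT}
\end{align}
\end{proposition}

\begin{proof}
Let $r(t,\e(k+y))=E\rho_k(t)(y)$, and $r=0$ on $B_\e$.
Then $\int_0^t\int_GR_2^2\le CN_t(\rho)$.
Also $\nabla r\cdot\nu=0$ on $\partial G$, since $\chi'(0)=0$ and $r$ vanishes near $\partial\Omega$.
Index the coefficients in \eqref{dens} by $j$.
From $\Theta_1-\Theta_2=\e rn$ and the bounds defining $\HM$ we get
\[
 |\Theta_1-\Theta_2|+|J_1-J_2|+|K_1-K_2|\le CR_1,\qquad|\bc_1-\bc_2|\le CR_2.
\]
The difference $Q=q_1-q_2$ of the mass densities solves
\[
 \partial_tQ=\dive\bigl(K_1\nabla Q+\bc_1Q+(K_1-K_2)\nabla q_2+(\bc_1-\bc_2)q_2\bigr)+J_1f_1\circ\Theta_1-J_2f_2\circ\Theta_2.
\]
As $f_2$ is bounded and Lipschitz in each cell, the source is at most $C|(f_1-f_2)\circ\Theta_1|+CR_1$.
Testing with $Q$ gives
\[
 \frac{\mathrm d}{\mathrm dt}\|Q\|_{L^2(G)}^2+c\|\nabla Q\|_{L^2(G)}^2
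 \le C\int_G\bigl(Q^2+R_1^2|\nabla q_2|^2+R_2^2\bigr)+C\|f_1-f_2\|_{L^2(\Omega)}^2.
\]
By Lemma~\ref{lem:cacc} for $q_2$ and Gronwall's lemma,
\[
 \|Q(t)\|_{L^2(G)}^2+\int_0^t\|\nabla Q\|_{L^2(G)}^2\di s\le C\bigl(\delta+N_t(\rho)\bigr).
\]
Now $J_1(u_1-u_2)=Q-(J_1-J_2)u_2$, so $|u_1-u_2|\le C|Q|+C|\rho(\gamma)|$ by Lemma~\ref{lem:geom}.
This gives \eqref{diffG}.
It also gives \eqref{diffT}, by \eqref{H1id} and the trace inequality
$\|Q\|_{L^2(\Gamma_\e)}^2\le\vartheta'\|\nabla Q\|_{L^2(G)}^2+C_{\vartheta'}\|Q\|_{L^2(G)}^2$ with $\vartheta'$ small.
\end{proof}

\subsection{The linear interface equation}

Let $(g_h^{ij})$ be the inverse of the metric induced by $X=\gamma+hn$.
In a chart, $\widehat H[h]=-g_h^{ij}\,\partial_i\partial_jX\cdot\widehat n_h$, and second derivatives of $h$ enter $\partial_i\partial_jX$ only through $(\partial_i\partial_jh)n$.
Dividing by $\omega(h)\ge c$, we see that \eqref{law} is the case $z=h$ of
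\begin{equation}\label{lin}
 \partial_tz=\mathcal A[h]:\nabla_\Gamma^2z+\mathcal F_0[h]+\mathcal F_1[h]\,g,\qquad z(0)=0.
\end{equation}
Here $\mathcal A[h]=\sigma(g_h^{ij})$ is symmetric and uniformly elliptic.
Since $\Gamma\in C^4$, all three coefficients are $C^1$ functions of $(\gamma,h,\nabla_\Gamma h)$ on the compact set of admissible values.
For $h\in\HM$ they are thus bounded in $C(\oI;C^1(\Gamma))$.
Moreover, with $C_0\ge1$ \emph{independent of $M$}, solutions of \eqref{lin} obey
\begin{equation}\label{speed}
 |\partial_tz|\le C_0\bigl(1+\|z(t)\|_{C^2(\Gamma)}+|g|\bigr).
\end{equation}

\begin{lemma}\label{lem:surf}
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item Let $\alpha\in(0,1)$. There is $T_1=T_1(M,\alpha)>0$ such that, for $T\le T_1$, $h\in\HM$ and $g\in C(\oI\times\Gamma)$ bounded in $C^\alpha(\Gamma)$, problem \eqref{lin} has a unique solution $z\in\mathcal X(I)$, and
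\[
 \sup_t\|z(t)\|_{C^{2+\alpha}(\Gamma)}\le C\bigl(1+\sup_t\|g(t)\|_{C^\alpha(\Gamma)}\bigr).
\]
\item Let $T\le T^*$. If $z_j\in\HM$ solves \eqref{lin} for $h_j\in\HM$ and $|g_j|\le2L$, $j=1,2$, then
\begin{equation}\label{diffS}
 N_t(z_1-z_2)\le C\int_0^t\bigl(N_s(h_1-h_2)+\|g_1-g_2\|_{L^2(\Gamma)}^2\bigr)\di s.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
$(ii)$ Put $z=z_1-z_2$, $\rho=h_1-h_2$ and $\mathcal A=\mathcal A[h_1]$. Then
\[
 \partial_tz=\mathcal A:\nabla_\Gamma^2z+F,\qquad|F|\le C(|\rho|+|\nabla_\Gamma\rho|+|g_1-g_2|).
\]
For $w\in C^3(\Gamma)$, two integrations by parts and one commutation of covariant derivatives give
\[
 \int_\Gamma(\mathcal A:\nabla_\Gamma^2w)\,\Delta_\Gamma w
 \ge\int_\Gamma\mathcal A^{ij}\,\nabla_i\nabla_kw\,\nabla_j\nabla^kw-C\|w\|_{H^1}\|w\|_{H^2}
 \ge c\|w\|_{H^2}^2-C\|w\|_{H^1}^2.
\]
By density the outer inequality holds for $w=z(t)$.
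Multiplying the equation by $z-\Delta_\Gamma z$, we obtain
\[
 \frac{\mathrm d}{\mathrm dt}\|z\|_{H^1}^2+c\|z\|_{H^2}^2\le C\|z\|_{H^1}^2+C\|F\|_{L^2}^2.
\]
Gronwall's lemma, and the equation itself for $\partial_tz$, give $N_t(z)\le C\int_0^t\|F\|_{L^2}^2$.
Now use \eqref{H1id}.

$(i)$ The preceding estimate with $F=0$ gives uniqueness.
For existence, consider the Banach space of continuous $F$ with finite norm $\|F\|=\sup_t\|F(t)\|_{C^\alpha(\Gamma)}$.
Take a finite partition of unity $(\xi_i)$ and cutoffs $\xi_i'$, supported in charts, with $\xi_i'\xi_i=\xi_i$.
In the $i$th chart, extend $\mathcal A[h]$ from the support of $\xi_i'$ to $\R^2$ by interpolating with the identity matrix.
Let $v_i$ be the solution given by \ref{T:schauder} for the right-hand side $\xi_iF$.
Then $\mathcal SF=\sum_i\xi_i'v_i$ satisfies
\[
 (\partial_t-\mathcal A[h]:\nabla_\Gamma^2)\,\mathcal SF=F+\mathcal KF,
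\]
where $\mathcal KF$ is a combination of the $v_i$ and $\nabla v_i$ with coefficients bounded in $C^1$.
We have $\|v_i(t)\|_{C^{2+\alpha}}\le C\|F\|$ and hence $|v_i|\le CT\|F\|$.
Interpolation gives $\|\mathcal KF\|\le CT^{1/(2+\alpha)}\|F\|$, which is at most $\frac12\|F\|$ for $T\le T_1$.
So $z=\mathcal S(\mathrm{Id}+\mathcal K)^{-1}(\mathcal F_0[h]+\mathcal F_1[h]g)$ is a solution with the stated bound.
It lies in $C(\oI;C^2(\Gamma))$ by interpolation, and $\partial_tz$ is continuous by \eqref{lin}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ex}}

Put $L=u^*+1$ and $M=C_0(1+\eta^*+2L)$.
Take $\alpha$ from Lemma~\ref{lem:holder}, put $\beta=\alpha/2$, and let $T\le\min\{T_0,T_1,T^*/2\}$. Define
\[
 \mathcal M=\bigl\{\bh\in\HM:\ \|h_k(t)\|_{C^{2+\beta}(\Gamma)}\le\eta^*/2\ \text{ for all }k,t\bigr\}.
\]
Given $\bh\in\mathcal M$, solve \eqref{weak} in both phases.
Then let $\Psi(\bh)=(z_k)_k$, where $z_k$ solves \eqref{lin} with $h=h_k$ and $g=\mu_k^--\mu_k^+$.

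\medskip\noindent\emph{Invariance, uniformly in $\e$.}
By Lemmas~\ref{lem:sup}, \ref{lem:holder} and~\ref{lem:surf}(i), we have $|g|\le2L$ and $\|z_k(t)\|_{C^{2+\alpha}}\le C$.
Then \eqref{speed} gives $|z_k|\le CT$, and by interpolation
\[
 \|z_k(t)\|_{C^{2+\beta}(\Gamma)}\le CT^{(\alpha-\beta)/(2+\alpha)}.
\]
We fix $T$, independently of $\e$, so that the right-hand side is at most $\eta^*/2$.
Using \eqref{speed} again, we get $|\partial_tz_k|\le M$.
Thus $\Psi$ maps $\mathcal M$ into itself.
Interpolation also shows $z_k\in C(\oI;C^{2+\beta}(\Gamma))$.

\medskip\noindent\emph{Contraction, for fixed $\e$.}
Sum \eqref{diffS} over $k$ and insert \eqref{diffT} for both phases, with $\delta=0$ and $\vartheta$ small.
For $\rho=\bh_1-\bh_2$ this gives
\begin{equation}\label{contr}
 N_t\bigl(\Psi(\bh_1)-\Psi(\bh_2)\bigr)\le\frac14N_t(\rho)+C_\e\int_0^tN_s(\rho)\di s.
\end{equation}
In the norm $\|\rho\|_*^2=\sup_te^{-4C_\e t}N_t(\rho)$ we conclude that $\|\Psi(\bh_1)-\Psi(\bh_2)\|_*^2\le\frac12\|\rho\|_*^2$.
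The set $\mathcal M$ contains $0$.
It is compact in $C(\oI;C^2(\Gamma))^{\Ie}$ by the Arzel\`a--Ascoli theorem, and therefore complete for $\|\cdot\|_*$.
So $\Psi$ has a fixed point, which is a weak solution satisfying \eqref{bounds}.
Estimate \eqref{tracebound} follows by rescaling \eqref{holder}, because different membranes are at distance at least $c\e$.

\medskip\noindent\emph{Uniqueness.}
The heights of any two weak solutions lie in some $\mathcal H_{M'}$, and their concentrations are bounded by some $L'$.
Hence \eqref{contr} holds with $N_t(\rho)$ on the left.
Gronwall's lemma gives $\rho=0$, and the concentrations agree by Lemma~\ref{lem:sup}.
\qed

\section{Homogenization}

Consider solutions as in Theorem~\ref{thm:hom}, and put $U_\e^\pm=\Te\widehat u_\e^\pm$ and $h^\e=\mathcal R_\e\bh_\e$.
The results of the previous section apply with $L=u^*+1$ and $\max\{M,\eta^*\}$ in place of $M$.
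Subsequences are not relabeled.

\subsection{Outer compactness}

\begin{lemma}\label{lem:outer}
Along a subsequence, $P_\e^+\widehat u_\e^+\to u^+$ strongly in $L^q(I\times\Omega)$ for all $q<\infty$ and weakly in $L^2(I;H^1(\Omega))$.
Moreover, $|u^+|\le L$, and $U_\e^+\to u^+$ in $L^2(I\times\Omega\times Y^+)$ and in $L^2(I\times\Omega\times\Gamma)$.
\end{lemma}

\begin{proof}
Write $u=\widehat u_\e^+$ and $G=\Omega_\e^+$.
By \eqref{energy} and \eqref{weak}, $u$ is bounded in $L^2(I;H^1(G))$ and $\partial_t(Ju)$ in $L^2(I;H^1(G)')$, uniformly in $\e$.
Let $\Delta_su(t)=u(t+s)-u(t)$.
Then $J(t+s)\Delta_su=\Delta_s(Ju)-u\,\Delta_sJ$, and $|\Delta_sJ|\le Cs$ by Lemma~\ref{lem:geom}.
Multiplying by $\Delta_su$ and integrating over $(0,T-s)\times G$ gives
\[
 c\|\Delta_su\|_{L^2}^2\le\|\Delta_s(Ju)\|_{L^2(H^1(G)')}\|\Delta_su\|_{L^2(H^1(G))}+Cs\le Cs.
\]
By \ref{T:ext}, $P_\e^+u$ obeys the same bound on $\Omega$ and is bounded in $L^2(I;H^1(\Omega))\cap L^\infty$.
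Now \ref{T:simon} gives the first claim.
By \ref{T:unf}, $U_\e^+\to u^+$ in $L^2(I\times\Omega\times Y^+)$, so $|u^+|\le L$.
Since $\nabla_yU_\e^+=\e\,\Te\nabla u\to0$ in $L^2$, the traces on $\Gamma$ converge too.
\end{proof}

\subsection{Strong convergence of the microstructure}

\begin{proposition}\label{prop:micro}
Along a further subsequence, $U_\e^-$ and $h^\e$ converge as in Theorem~\ref{thm:hom}(i), and also for almost every $x$.
The limits have the regularity and bounds stated in that theorem and satisfy Definition~\ref{def:macro}(c).
\end{proposition}

\begin{proof}
Take two scales $\e,\e'$ and a point $x\notin B_\e\cup B_{\e'}$.
At this point, $U_\e^-$ solves the single-cell equation with motion $h^\e$, and $h^\e$ solves \eqref{lin} with $z=h=h^\e$ and $g=U_\e^--U_\e^+$.
The same holds for $\e'$.
Put $\rho=h^\e-h^{\e'}$ and
\[
 \delta_{\e,\e'}(x)=\|\Te u_{\e,0}^--\mathcal T_{\e'}u_{\e',0}^-\|_{L^2(Y^-)}^2
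 +\|\Te f_\e^--\mathcal T_{\e'}f_{\e'}^-\|_{L^2(I\times Y)}^2
 +\|U_\e^+-U_{\e'}^+\|_{L^2(I\times\Gamma)}^2.
\]
Inserting \eqref{diffT} for a single cell into \eqref{diffS} gives
\[
 N_t(\rho)\le\frac14N_t(\rho)+C\int_0^tN_s(\rho)\di s+C\delta_{\e,\e'}(x),
\]
with $C$ independent of $x,\e,\e'$. By Gronwall's lemma and \eqref{diffG},
\begin{equation}\label{cauchy}
 N_T(h^\e-h^{\e'})+\|U_\e^--U_{\e'}^-\|_{L^2(I\times Y^-)}^2\le C\delta_{\e,\e'}(x).
\end{equation}
The left-hand side is uniformly bounded on $B_\e\cup B_{\e'}$, whose measure tends to zero.
Also $\int_\Omega\delta_{\e,\e'}\to0$ by \ref{H1}, \ref{H2} and Lemma~\ref{lem:outer}.
So $(h^\e,U_\e^-)$ is a Cauchy sequence in $L^2(\Omega)$ with values in the Hilbert space defined by the left-hand side of \eqref{cauchy}.
Call its limit $(h,\widehat u^-)$.
Along a subsequence, this pair and the three quantities in $\delta_{\e,\e'}$ converge for almost every $x$.

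Fix such an $x$ that lies on no cell face, so that $x\notin B_\e$ for small $\e$.
By \eqref{bounds}, Lemma~\ref{lem:holder} and the Arzel\`a--Ascoli theorem, the convergence improves to
\[
 h^\e\to h\ \text{ in }C(\oI;C^{2+\beta'}(\Gamma)),\qquad
 U_\e^-\to\widehat u^-\ \text{ in }C(\oI\times\overline{Y^-})\text{ and weakly in }L^2(I;H^1(Y^-)).
\]
The limits inherit the bounds \eqref{bounds}, \eqref{energy} and \eqref{holder}.
Dominated convergence in $x$ gives the limits in $L^q(\Omega)$.

At the same $x$, the coefficients $J_{h^\e}$, $A_{h^\e}$, $\omega(h^\e)$ and $\widehat H[h^\e]$ converge uniformly, while $\partial_th^\e$ and $b_{h^\e}$ converge in $L^2$.
The sources $\Te f_\e^-$ are uniformly Lipschitz in $y$, so $(\Te f_\e^-)\circ\Theta_{h^\e}\to f^-\circ\Theta_h$ in $L^2$.
Every term of the single-cell equation and of \eqref{law} therefore passes to the limit.
Finally, $u^+$ does not depend on $\gamma$, so \eqref{law} shows that $\partial_th\in L^\infty(I;C(\Gamma))$.
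\end{proof}

\subsection{Effective flux and proof of Theorem~\ref{thm:hom}}

Only Definition~\ref{def:macro}(b) remains to be checked.
By \ref{T:unf}, along a subsequence,
\[
 \Te\nabla\widehat u_\e^+\rightharpoonup\nabla u^++\nabla_yu_1\quad\text{in }L^2(I\times\Omega\times Y^+),
 \qquad u_1\in L^2(I\times\Omega;H^1_\#(Y^+)).
\]
In the outer equation \eqref{weak} take the test function $\varphi(t,x)+\e\varphi_1(t,x)\psi(x/\e)$, with $\varphi$ as in Definition~\ref{def:macro}, $\varphi_1\in C_c^\infty(I\times\Omega)$, and $\psi$ smooth and periodic. Then unfold.
The integrals over $B_\e$ tend to zero, since the integrands are bounded in $L^2$.
We have $|b_\e|+|f_\e^+\circ\Theta_\e-f_\e^+|\le C\e$.
By Proposition~\ref{prop:micro}, $\Te J_\e\to J_h$ and $\Te A_\e\to A_h$ boundedly and almost everywhere.
With Lemma~\ref{lem:outer}, \ref{H1} and \ref{H2}, we arrive at
\begin{multline*}
 \int_I\!\int_\Omega\!\int_{Y^+}\Bigl(-J_hu^+\partial_t\varphi
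 +d^+A_h(\nabla u^++\nabla_yu_1)\cdot(\nabla\varphi+\varphi_1\nabla_y\psi)\Bigr)\\
 =\int_I\!\int_\Omega\!\int_{Y^+}J_hf^+\varphi+|Y^+|\int_\Omega u_0^+\varphi(0).
\end{multline*}
Choose $\varphi=0$. By density and uniqueness in \eqref{corr}, $\nabla_yu_1=\sum_j\partial_{x_j}u^+\,\nabla_y\chi_j[h]$ for almost every $(t,x)$.
Then $\varphi_1=0$ gives Definition~\ref{def:macro}(b).
\qed

\appendix
\section{Auxiliary results}\label{app}

We state the standard tools used above.

\begin{enumerate}[label=(T\arabic*),leftmargin=3em]
\item\label{T:lions} \emph{Variational solutions} \cite[Chapter~XVIII]{DL}.
Let $G$ be a bounded open set with Lipschitz boundary, $K$ measurable, bounded and uniformly elliptic, $\bc$ bounded, $F\in L^2(I\times G)$ and $q_0\in L^2(G)$.
Then $\partial_tq=\dive(K\nabla q+\bc q)+F$, $q(0)=q_0$, has a unique solution in the space $L^2(I;H^1(G))\cap H^1(I;H^1(G)')\subset C(\oI;L^2(G))$.
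For $q$ in this space and $\phi$ Lipschitz in $(t,x)$, approximation by smooth functions gives
\begin{equation}\label{chain}
 \int_0^t\langle\partial_tq,q\phi\rangle=\Bigl[\frac12\int_Gq^2\phi\Bigr]_0^t-\frac12\int_0^t\!\int_Gq^2\partial_t\phi,
\end{equation}
and likewise $\langle\partial_tq,q_-\rangle=-\frac12\frac{\mathrm d}{\mathrm dt}\|q_-\|_{L^2}^2$ for $q_-=\max\{-q,0\}$.

\item\label{T:nash} \emph{Interior De Giorgi--Nash estimate} \cite[Chapter~III, Theorem~10.1]{LSU}.
Let $\mathcal Q_\varrho=(s_0-\varrho^2,s_0)\times\{|y-y_0|<\varrho\}$.
Let $z\in C(L^2)\cap L^2(H^1)$ solve $\partial_sz=\dive(K\nabla z+W)+F$ in the sense of distributions in $\mathcal Q_{2\varrho}$, with $K$ measurable and uniformly elliptic and $z,K,W,F$ bounded.
Then $\|z\|_{C^{\alpha/2,\alpha}(\mathcal Q_\varrho)}\le C$, where $\alpha\in(0,1)$ and $C$ depend only on $\varrho$, the ellipticity and these bounds.

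\item\label{T:schauder} \emph{Schauder estimate in the space variables} (\cite[Theorem~2.8 and Remark~2.9]{KP}, going back to \cite{Brandt}).
Let $(a^{ij})$ be symmetric and uniformly elliptic, and let $a^{ij}$ and $F$ be measurable on $I\times\R^2$ and bounded in $C^\alpha(\R^2)$ uniformly in $t$.
Then $\partial_tv=a^{ij}\partial_i\partial_jv+F$, $v(0)=0$, has a unique solution that is Lipschitz in $t$ and bounded in $C^{2+\alpha}(\R^2)$, and
$\sup_t\|v(t)\|_{C^{2+\alpha}}\le C\sup_t\|F(t)\|_{C^\alpha}$.
Here $C$ depends only on $\alpha$, $T^*$, the ellipticity and the bound for $a^{ij}$.

\item\label{T:ext} \emph{Extension} \cite{CSJP}.
There are linear extension operators $P_\e^+$ from $\Omega_\e^+$ to $\Omega$ that are bounded in $L^2$, $L^\infty$ and $H^1$, uniformly in $\e$.
For example, extend $z$ in each cell by $\bar z+\chi(2\zeta)(z\circ S-\bar z)$, where $\bar z$ is the mean over $Y^+$ and $S$ is the reflection in $\Gamma$; Poincar\'e's inequality on $Y^+$ gives the gradient bound.
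Any operators with these properties may be used.

\item\label{T:simon} \emph{Compactness} \cite[Theorem~5]{Simon}.
A bounded subset of $L^2(I;H^1(\Omega))$ on which $\|v(\cdot+s)-v\|_{L^2((0,T-s)\times\Omega)}\to0$ uniformly as $s\downarrow0$ is relatively compact in $L^2(I\times\Omega)$.

\item\label{T:unf} \emph{Unfolding} (\cite[Sections~2 and~3]{CDG}, with time as a parameter).
One has $\int_{\Omega_\e^+\setminus B_\e}v=\int_{\Omega\times Y^+}\Te v$ and $\nabla_y\Te v=\e\,\Te\nabla v$.
If $v_\e\to v$ in $L^2(I\times\Omega)$, then $\Te v_\e\to v$ in $L^2(I\times\Omega\times Y)$.
If $v_\e$ is also bounded in $L^2(I;H^1(\Omega))$, then along a subsequence $\Te\nabla v_\e\rightharpoonup\nabla v+\nabla_yv_1$ in $L^2$, for some $v_1\in L^2(I\times\Omega;H^1_\#(Y))$.
\end{enumerate}

\end{document}
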